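\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,bm,marginnote,tikz}
\usepackage[hidelinks]{hyperref}

\newenvironment{clmproof}{\par\noindent\underline{Proof.}\space}{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{$\diamondsuit$}\par\smallskip}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{keylem}{Key Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\newtheorem{defn}{Definition}
\newtheorem{clm}{Claim}
\newtheorem{example}{Example}

\newcommand{\aside}[1]{\marginnote{\scriptsize{#1}}[0cm]}
\newcommand\Emph[1]{\emph{#1}\aside{#1}}
\def\vph{\varphi}
\def\prism{K_2\,\square\,K_3}

\title{Kempe Classes of Degree-List Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
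Let $G$ be a connected graph, and give each vertex $v$ a list $L(v)$ of at
least $d(v)$ colors.  Two $L$-colorings lie in the same Kempe class if they are
joined by a sequence of Kempe swaps that passes only through $L$-colorings.
Cranston and Mahmoud proved that there is exactly one class when all lists have
size $\Delta\ge 3$, unless the lists are identical and $G$ is $K_{\Delta+1}$ or
the prism.  They asked which graphs are degree-swappable, that is, have exactly
one class for every $L$ with $|L(v)|=d(v)$ for all $v$.  The answer was found
for 4-connected graphs by Chakraborty, Feghali, and Mahmoud, and for 3-connected
graphs by Wang.

In this paper we determine the number of Kempe classes for all such $G$ and $L$.
There are never more than two, and we describe explicitly every $(G,L)$ that has
two.  This solves the problem of Cranston and Mahmoud.  A connected graph fails
to be degree-swappable precisely when each of its blocks is a clique or an odd
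cycle, except for at most one, and that one is a cyclic chain of cliques and odd
cycles, or the prism, or $K_4$ with two disjoint edges replaced by odd paths of
length at least 3.

The key lemma in the proof says that if $(G,L)$ has two classes, then two
classes remain after every precoloring whose uncolored part is connected and is
not a Gallai tree.
\end{abstract}

\section{Introduction}
Fix a proper coloring of a finite simple graph, and fix two colors $\alpha$ and
$\beta$.  An \emph{$\alpha,\beta$-chain} is a maximal connected set of vertices
having these two colors, and a \emph{Kempe swap} exchanges $\alpha$ and $\beta$
on one such chain.  The new coloring is again proper.  Recoloring one vertex
with a color absent from its neighborhood is the special case in which the chain
is a single vertex.  A basic question in reconfiguration is whether Kempe swaps
suffice to reach each coloring from each other one.

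Las Vergnas and Meyniel~\cite{lVM} showed that they do for the $k$-colorings of
a $(k-1)$-degenerate graph.  Mohar~\cite{Mohar} asked about the $k$-colorings of
a connected, non-complete, $k$-regular graph.  Feghali, Johnson, and
Paulusma~\cite{FJP} answered him for $k=3$, and Bonamy, Bousquet, Feghali, and
Johnson~\cite{BBFJ} for $k\ge4$: the swaps suffice except in the \emph{prism}
$\prism$.  Cranston and Mahmoud~\cite{CM} extended this to arbitrary lists of
size $\Delta$, for $\Delta\ge3$.  Their theorem is the Kempe analogue of the
list version of Brooks' Theorem.  The strongest form of Brooks' Theorem, though,
gives each vertex only as many colors as its own degree, and describes all lists
from which no coloring exists.  Our Main Theorem is the Kempe analogue of that
result.

Let $L$ be a list-assignment for $G$.  An $\alpha,\beta$-chain of an
$L$-coloring is \Emph{valid} if each of its vertices has both $\alpha$ and
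$\beta$ in its list.  Two $L$-colorings are \emph{equivalent} if they are joined
by a sequence of swaps on valid chains.  We write $\kappa(G,L)$ for the number
of equivalence classes, which we call \emph{(Kempe) classes}.  By a \Emph{pair}
$(G,L)$ we always mean a connected graph $G$ and a list-assignment $L$ with
$|L(v)|\ge d(v)$ for all $v$.  A vertex $v$ has \emph{surplus} if $|L(v)|>d(v)$.
A pair is \Emph{split} if $\kappa(G,L)\ge2$.  As in~\cite{CM}, a graph $G$ is
\emph{degree-swappable} if $\kappa(G,L)=1$ whenever $|L(v)|=d(v)$ for all $v$.

A \Emph{brick} is an odd cycle or a complete graph on at least two vertices.  A
\emph{palette} for a brick is a set of colors whose size is the degree of the
brick.  Note that no brick can be colored from a palette.  A \emph{Gallai tree}
is $K_1$ or a connected graph whose blocks are all bricks; we count cut-edges as
blocks.  To \Emph{attach} a brick $B$ to a pair $(G,L)$, we identify one vertex
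of $B$ with a vertex $x$ of $G$, choose a palette $P$ for $B$ that is disjoint
from $L(x)$, add $P$ to $L(x)$, and give each new vertex the list $P$.  The
pairs with no coloring were found by Borodin~\cite{Borodin} and by Erd\H{o}s,
Rubin, and Taylor~\cite{ERT}.

\begin{thmA}[\cite{Borodin,ERT}]
A pair has $\kappa=0$ if and only if it is formed from a single vertex with an
empty list by attaching zero or more bricks.
\end{thmA}

Cranston and Mahmoud~\cite[Problem 1]{CM} asked for a characterization of the
degree-swappable graphs.  Chakraborty, Feghali, and Mahmoud~\cite{CFM} proved
that these include all 4-connected graphs that are not complete.  They
conjectured the same for 3-connected graphs other than the prism, and
Wang~\cite{Wang} recently proved their conjecture.  At connectivity 2 there are
many exceptions.  Cranston and Mahmoud constructed split pairs on cycles, and on
graphs formed by adding an edge to a Gallai tree.  They also reported further
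exceptions, which they did not describe, and they offered no conjecture for the
full list.  The first family below generalizes their two constructions.  The
last is well known; see~\cite{FJP}.

\begin{example}
\label{ex1}
The following pairs are \Emph{exceptional}; see Figure~\ref{fig1}.  The names of
the colors are immaterial.
\begin{enumerate}
\item[(E1)] A \Emph{necklace} is a union of $m\ge2$ edge-disjoint bricks
$B_1,\ldots,B_m$ with distinct vertices $x_1,\ldots,x_m$, called
\emph{junctions}, such that $x_i$ lies in exactly the bricks $B_{i-1}$ and $B_i$
(indices modulo $m$) and every other vertex lies in exactly one brick.  Give
each $B_i$ a palette $P_i$, with $P_{i-1}\cap P_i=\emptyset$.  Let
$L(x_i):=P_{i-1}\cup P_i$, and let $L(v):=P_i$ for each non-junction $v$ of
$B_i$.  This pair is \emph{alternating} if $m$ is even, $x_ix_{i+1}\in E(B_i)$
for all $i$, some color lies in every $P_i$ with $i$ odd, and some color lies in
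every $P_i$ with $i$ even.  It is exceptional if it is not alternating.

\item[(E2)] The graph consists of three internally disjoint $x,y$-paths, each of
length at least 2, whose lengths do not all have the same parity.  We have
$L(x)=L(y)=\{1,2,3\}$, and the interior vertices of the three paths have the
lists $\{1,2\}$, $\{1,3\}$, and $\{2,3\}$, respectively.

\item[(E3)] The graph is a \Emph{cross}: it is formed from $K_4$ by replacing
each of two disjoint edges with a path of odd length at least 3.  Each 3-vertex
has list $\{1,2,3\}$, and each 2-vertex has list $\{1,2\}$.

\item[(E4)] The graph is the prism, and each list is $\{1,2,3\}$.
\end{enumerate}
\end{example}

\begin{figure}[!h]
\centering
\begin{tikzpicture}[thick,
w/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5pt},
b/.style={circle,draw,fill=black,inner sep=0pt,minimum size=5pt},
l/.style={font=\scriptsize}]
\begin{scope}
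\draw (0,0)--(0,1.6)--(-.8,1.3)--(-.8,.3)--(0,0)--(-.8,1.3) (0,1.6)--(-.8,.3);
\draw (0,1.6)--(.8,1.3)--(1.6,1.6)--(1.2,2.2)--(.4,2.2)--cycle;
\draw (1.6,1.6)--(1.6,0)--(2.4,.8)--cycle (0,0)--(1.6,0);
\foreach \p/\q in {0/0,0/1.6,1.6/1.6,1.6/0} \node[b] at (\p,\q) {};
\foreach \p/\q in {-.8/.3,-.8/1.3,.8/1.3,1.2/2.2,.4/2.2,2.4/.8} \node[w] at (\p,\q) {};
\node[l] at (-1.15,.8) {123}; \node[l] at (.8,1.8) {45};
\node[l] at (1.88,.8) {12}; \node[l] at (.8,.2) {4};
\node at (.8,-.9) {(E1)};
\end{scope}
\begin{scope}[xshift=3.7cm]
\draw (0,.9)--(1.2,1.8)--(2.4,.9)--(1.6,0)--(.8,0)--(0,.9)--(2.4,.9);
\foreach \p/\q in {0/.9,2.4/.9} \node[b] at (\p,\q) {};
\foreach \p/\q in {1.2/1.8,1.2/.9,.8/0,1.6/0} \node[w] at (\p,\q) {};
\node[l] at (1.2,2.08) {13}; \node[l] at (1.2,1.18) {23};
\node[l] at (.8,-.28) {12}; \node[l] at (1.6,-.28) {12};
\node at (1.2,-.9) {(E2)};
\end{scope}
\begin{scope}[xshift=7.3cm]
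\draw (0,0) rectangle (2,2) (0,0)--(2,2) (0,2)--(2,0);
\foreach \p/\q in {0/0,2/0,0/2,2/2} \node[b] at (\p,\q) {};
\foreach \p/\q in {.65/.65,1.35/1.35,.65/1.35,1.35/.65} \node[w] at (\p,\q) {};
\foreach \p/\q in {.3/.7,1.7/1.3,.3/1.3,1.7/.7} \node[l] at (\p,\q) {12};
\node at (1,-.9) {(E3)};
\end{scope}
\begin{scope}[xshift=10.4cm]
\draw (0,0)--(2.4,0)--(1.2,2)--cycle (.75,.42)--(1.65,.42)--(1.2,1.2)--cycle;
\draw (0,0)--(.75,.42) (2.4,0)--(1.65,.42) (1.2,2)--(1.2,1.2);
\foreach \p/\q in {0/0,2.4/0,1.2/2,.75/.42,1.65/.42,1.2/1.2} \node[b] at (\p,\q) {};
\node at (1.2,-.9) {(E4)};
\end{scope}
\end{tikzpicture}
\caption{Exceptional pairs.  In (E1) the junctions are black, and each brick is
marked with its palette.  In the others, each black vertex has list
$\{1,2,3\}$.\label{fig1}}
\end{figure}

We show that these account for all split pairs.

\begin{mainthm}
Let $G$ be a connected graph, and let $|L(v)|\ge d(v)$ for all $v\in V(G)$.
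Then $\kappa(G,L)\le2$.  Equality holds if and only if $(G,L)$ is formed from an
exceptional pair by attaching zero or more bricks.
\end{mainthm}

Together with Theorem~A, this determines $\kappa$ for every pair.  In
particular, it answers the question of Cranston and Mahmoud.

\begin{cor}
\label{graph-cor}
A connected graph fails to be degree-swappable if and only if either (a) it is a
Gallai tree or (b) exactly one of its blocks is not a brick, and this block is a
necklace, a cross, or the prism.
\end{cor}
\begin{proof}
The graph of each exceptional pair is 2-connected.  The graph in (E2) is a
necklace, whose bricks are an odd cycle and the edges of the remaining path.  So
Theorem~A and the Main Theorem show that (a) or (b) is necessary.  Conversely,
(a) suffices by Theorem~A.  For (b), note that a necklace with pairwise disjoint
palettes is not alternating; when $m=2$, this is because $B_1$ and $B_2$ share
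no edge.  So the block in (b) is the graph of an exceptional pair, and we attach
the other blocks using new colors.
\end{proof}

The Main Theorem also contains the results of~\cite{BBFJ,CFM,CM,FJP,Wang} quoted
above, as we check at the end of the paper.  Its proof uses none of them.  From
earlier work we need only Lemma~\ref{surplus-lem} and Rubin's Block Lemma, both
stated below.

If $\chi$ is an $L$-coloring of some of the vertices of $G$, then we form the
lists $L^\chi$\aside{$L^\chi$} on the other vertices by deleting from each
$L(v)$ the colors that $\chi$ uses on $N(v)$.  Our proof rests on the fact that
being split survives precoloring.

\begin{keylem}
Let $(G,L)$ be a split pair, and let $G'$ be a connected induced subgraph of $G$
that is not a Gallai tree.  Then $(G',L^\chi)$ is split for every $L$-coloring
$\chi$ of $G-G'$.
\end{keylem}

This strengthens the Key Lemma of~\cite{CM}, which says that a connected graph
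is degree-swappable if one of its induced subgraphs is.  There the subgraph must
behave well for all lists; here one precoloring is enough.  In proving the Key
Lemma, we find an induced cycle $C$ that has exactly two colorings, in different
classes, however $G-C$ is colored.  We call $C$ a rotor.  The Key Lemma then
forces the components of $G-C$ to be paths and cliques, and we recover the
exceptional pairs by watching how the lists on $C$ respond when these components
are recolored.

We do not bound the number of swaps.  For ordinary $\Delta$-colorings of an
$n$-vertex graph, with $\Delta$ fixed, Bonamy, Delecroix, and
Legrand-Duchesne~\cite{BDL} showed that $O(n^2)$ swaps suffice.  So we leave the
following problem.

\begin{prob}
In a pair with $n$ vertices, are every two equivalent colorings joined by
$O(n^2)$ swaps?
\end{prob}

Section~\ref{lem-sec} collects tools for passing swaps between a graph and its
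subgraphs.  In Section~\ref{rotor-sec} we find rotors and prove the Key Lemma.
The proof of the Main Theorem occupies Section~\ref{main-sec}.

\section{Swappability Lemmas}
\label{lem-sec}

In this section we compare the classes of a pair with those of smaller pairs.
We start from the list version of the lemma of Las Vergnas and
Meyniel~\cite{lVM}.

\begin{lem}[{\cite[Lemma 3(a)]{CM}}]
\label{surplus-lem}
If some vertex of a pair has surplus, then the pair has exactly one class.
\end{lem}

Let $\chi$ be an $L$-coloring of a set $S\subseteq V(G)$.  To \Emph{freeze} $S$
is to replace $G$ and $L$ with $G-S$ and $L^\chi$.  No vertex loses more colors
than neighbors.  So freezing preserves the condition $|L(v)|\ge d(v)$, and it
preserves surplus.  Under this condition, it creates surplus at $v$ whenever two
frozen neighbors of $v$ have the same color, or some frozen neighbor has a color
outside $L(v)$.  The next observation is standard (see~\cite{CFM,CM}), and we
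often use it without comment.

\begin{lem}
\label{freeze-lem}
Let $\vph$ be an $L$-coloring of $G$, and let $\chi$ be its restriction to $S$.
A set $K\subseteq V(G)\setminus S$ is a valid $\alpha,\beta$-chain for $G$ and
$L$ if and only if it is a valid $\alpha,\beta$-chain for $G-S$ and $L^\chi$.
Hence, equivalent $L^\chi$-colorings extend $\chi$ to equivalent $L$-colorings.
\end{lem}
\begin{proof}
We have $\alpha,\beta\in L^\chi(v)$ if and only if $\alpha,\beta\in L(v)$ and no
neighbor of $v$ in $S$ is colored $\alpha$ or $\beta$.
\end{proof}

\begin{lem}
\label{attach-lem}
Attaching a brick to a pair does not change its number of classes.
\end{lem}
\begin{proof}
Form $(G,L)$ from $(G',L')$ by attaching $B$ at $x$, with palette $P$.  Since
$B$ cannot be colored from $P$, no $L$-coloring gives $x$ a color in $P$.  So an
$L$-coloring consists of an arbitrary $L'$-coloring of $G'$ and an arbitrary
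coloring of $B-x$ from $P$.  By Lemma~\ref{surplus-lem}, each $L'$-coloring has
an extension, and all its extensions are equivalent.  A valid chain in $(G',L')$
that contains $x$ uses no color of $P$, so each valid chain in $(G',L')$ is also
a valid chain in $(G,L)$.  Conversely, a chain in $G$ meets $G'$ in a chain or
not at all.  So a swap between two $L$-colorings restricts to at most one swap
between $L'$-colorings.
\end{proof}

Next we lift swaps from $G-H$ to $G$.  The following notion is that of a
versatile coloring, due to Cranston and Mahmoud~\cite[Definition 1 and Lemma
8]{CM}, and Lemma~\ref{carry-lem} is a form of their greedy argument.  What we
add is Definition~\ref{flex-defn}, which asks for such a coloring in every class.

\begin{defn}
Let $H$ be an induced subgraph of $G$, let $\psi$ be an $L$-coloring of $G-H$,
and let $K$ be a valid $\alpha,\beta$-chain of $\psi$.  An extension of $\psi$
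to $G$ \Emph{carries} $K$ if its $\alpha,\beta$-chain containing $K$ is valid
and meets $G-H$ only in $K$.  We identify the extensions of $\psi$ with the
$L^\psi$-colorings of $H$.
\end{defn}

By Lemma~\ref{freeze-lem}, freezing $G-H-K$ does not affect which extensions
carry $K$.

\begin{lem}
\label{carry-lem}
Let $G$ be any graph, let $|L(v)|\ge d(v)$ for all $v$, and let $H$, $\psi$, $K$
be as above.  If each component of $H$ has a vertex with surplus after we freeze
$G-H-K$, then some extension of $\psi$ carries $K$.
\end{lem}
\begin{proof}
Freeze $G-H-K$, and use induction on $|V(H)|$; the case when $H$ is empty is
trivial.  Let $w\in V(H)$ have surplus, and let $v$ be a vertex farthest from
$w$ in its component of $H$.  Say that $v$ has $t$ neighbors in $K$.  Either
$v=w$ or $v$ has a neighbor in $H$, so $|L(v)|>t$.  If $t=0$, then color $v$
arbitrarily.  If $t>0$ and $L(v)\not\subseteq\{\alpha,\beta\}$, then give $v$ a
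color other than $\alpha$ and $\beta$.  In both cases $K$ is still a valid
chain, and we freeze $v$.  Otherwise $t=1$ and $L(v)=\{\alpha,\beta\}$.  Now we
give $v$ the color not used on its neighbor in $K$, and we replace $K$ with the
valid chain $K\cup\{v\}$.  Each component of $H-v$ has a vertex with surplus, so
we are done by induction.
\end{proof}

\begin{defn}
\label{flex-defn}
A nonempty connected induced subgraph $H$ of $G$ is \Emph{flexible} in $(G,L)$
if, for each $L$-coloring $\psi$ of $G-H$ and each valid chain $K$ of $\psi$,
every class of $(H,L^\psi)$ contains a coloring that carries $K$.
\end{defn}

\begin{lem}
\label{flex-lem}
Let $H$ be flexible in a pair $(G,L)$, let $G'$ be a connected induced subgraph
that contains $H$, and let $\chi$ be an $L$-coloring of $G-G'$.  Then every
class of $(G,L)$ contains an extension of $\chi$.  In particular,
$\kappa(G,L)\le\kappa(G',L^\chi)$.
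\end{lem}
\begin{proof}
Each component of $G'-H$ has a vertex with a neighbor in $H$, and so does each
component of $G-H$.  Thus, by Lemma~\ref{surplus-lem}, $\chi$ extends to an
$L$-coloring $\psi$ of $G-H$, and all $L$-colorings of $G-H$ are equivalent.
Given an $L$-coloring $\vph$ of $G$, take a sequence of swaps in $G-H$ that
leads from the restriction of $\vph$ to $\psi$.  We follow this sequence in $G$.
Before each swap, we freeze $G-H$ and recolor $H$, within its current class, to
a coloring that carries the chain to be swapped.  We then swap the chain of $G$
that contains it.  We end at an extension of $\psi$.  The last statement follows
by Lemma~\ref{freeze-lem}.
\end{proof}

We close this section with two kinds of graphs that are never split.  The result
for complete graphs appears in~\cite{CM}; we include a short proof.

\begin{lem}
\label{clique-lem}
If $G$ is a path, or a complete graph other than $K_3$, then no pair $(G,L)$ is
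split.
\end{lem}
\begin{proof}
Let $G$ be a path with at least two vertices.  If an endpoint has surplus, then
Lemma~\ref{surplus-lem} applies.  Otherwise its color is forced, so we freeze it
and use induction.

Now let $G=K_n$, with $n\ge4$.  Suppose that $\vph$ and $\vph'$ are
inequivalent, and choose them so that the set $X$ on which they differ is as
small as possible.  So no $L$-coloring differs from each of them on fewer than
$|X|$ vertices.  Let $U$ be the set of $n$ colors used by $\vph$.  For each $v\in
X$ we have $\vph'(v)\in U$, since otherwise we could recolor $v$ with
$\vph'(v)$.  Thus $\vph'$ permutes the colors that $\vph$ uses on $X$, and by
minimality this permutation is a single cycle.  Write $X=\{v_1,\ldots,v_\ell\}$,
with $\vph(v_i)=c_i$ and $\vph'(v_i)=c_{i+1}$ (indices modulo $\ell$).  We have
$\ell\ge3$, since otherwise one swap suffices.

Suppose that $c_j\in L(v_\ell)$ for some $j$ with $1<j<\ell$.  Modify $\vph$ by
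giving $c_{i+1}$ to $v_i$ for $j\le i<\ell$, and giving $c_j$ to $v_\ell$.  The
result agrees with $\vph$ at $v_1$ and with $\vph'$ at $v_{\ell-1}$, a
contradiction.  So, by symmetry, each $L(v_i)$ omits $\ell-2$ colors of $U$.
Also $L(v_i)\subseteq U$.  Otherwise, we could give $v_i$ an unused color and
then recolor $v_{i-1},v_{i-2},\ldots,v_{i+1},v_i$ in turn to reach $\vph'$.
Since $|L(v_i)|\ge n-1$, we get $\ell=3$ and $L(v_i)=U\setminus\{c_{i-1}\}$.

Fix $z\notin X$.  If $L(z)\not\subseteq U$, then we give $z$ an unused color,
use $\vph(z)$ as the unused color in the previous paragraph, and finally restore
$z$.  So $L(z)\subseteq U$, and by symmetry $c_1\in L(z)$.  Now we reach $\vph'$
by exchanging the colors on the edges $zv_1$, $v_1v_2$, $v_2v_3$, and $v_3z$, in
this order.  This is a contradiction.
\end{proof}

\section{Rotors}
\label{rotor-sec}

In this section we study split pairs on a cycle with at most one chord, and we
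use them to prove the Key Lemma.  A \Emph{labeling} of a path or cycle assigns
colors to its edges so that adjacent edges get distinct labels.  It \emph{fits}
a list-assignment if the list of each vertex incident with two of its edges
consists of their two labels.  If two labelings fit the same lists, then at each
such vertex they either agree on both edges or differ by exchanging the two
labels.  So either they agree everywhere, or they differ everywhere and use only
two labels.  An $x,y$-path \Emph{forbids} $(a,b)$ if it has a fitting labeling
with first label $a$ and last label $b$.

\begin{lem}
\label{path-lem}
Let $Q$ be an $x,y$-path whose interior vertices have lists of size 2.
\begin{enumerate}
\item[(a)] Coloring $x$ with $a$ and $y$ with $b$ fails to extend to a proper
coloring of $Q$ if and only if $Q$ forbids $(a,b)$.
\item[(b)] Let $Q$ have length at least 2.  If all its interior vertices have
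the list $\{p,q\}$, then $Q$ forbids exactly $(p,q)$ and $(q,p)$ when its length
is even, and exactly $(p,p)$ and $(q,q)$ when its length is odd.  If its
interior lists are not all equal, then $Q$ forbids at most one $(a,b)$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove (a) by induction on the length; it is clear for a single edge.  Let $v$
follow $x$ on $Q$.  If $a\notin L(v)$, then $Q$ does not forbid $(a,b)$, and we
can color greedily from $y$ toward $x$.  If $L(v)=\{a,a'\}$, then $v$ must get
$a'$, and $Q$ forbids $(a,b)$ if and only if $Q-x$ forbids $(a',b)$.  Part (b)
follows from the remark above.
\end{proof}

Lists on a cycle are \Emph{rotating} if they have a fitting labeling that uses
at least three labels.  This labeling is then unique.  We will use the following
consequence of the definition.
\begin{equation}
\label{parity}
\parbox{.85\textwidth}{If lists are rotating, then each color lies in an even
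number of them, and each color in the list of a vertex is also in the list of a
neighbor.}
\end{equation}
Fix a direction around the cycle.  The \emph{forward} coloring gives each vertex
the label of the edge leaving it, and the \emph{backward} coloring gives each
vertex the label of the edge entering it.

\begin{lem}
\label{cycle-lem}
A pair $(C,L)$ on a cycle is split if and only if $L$ is rotating.  In this
case, the forward and backward colorings are its only $L$-colorings.
\end{lem}
\begin{proof}
Let $L$ be rotating.  If one vertex has the label of the edge leaving it, then
so must the next vertex.  Thus, only the two named colorings exist.  They differ
at every vertex and use at least three colors, so no swap joins them.

Conversely, let $(C,L)$ be split.  By Lemma~\ref{surplus-lem}, all lists have
size 2.  They are clearly not all equal, so some edge $xy$ has $L(x)\ne L(y)$.
If these lists are disjoint, then deleting $xy$ changes neither the colorings
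nor the valid chains, which contradicts Lemma~\ref{surplus-lem}.  So write
$L(x)=\{a,c\}$ and $L(y)=\{b,c\}$.  Each coloring uses $a$ on $x$ or uses $b$ on
$y$.  Freezing $x$ with color $a$ creates surplus at $y$, so all colorings of
the first kind are equivalent.  Likewise, so are all of the second kind.  Hence
no coloring is of both kinds.  Thus $C-xy$ forbids $(a,b)$, and labeling $xy$
with $c$ shows that $L$ is rotating.
\end{proof}

\begin{defn}
A \Emph{rotor} of a pair $(G,L)$ is an induced cycle $C$ such that $L^\psi$ is
rotating for every $L$-coloring $\psi$ of $G-C$.
\end{defn}

\begin{lem}
\label{rotor-lem}
Let $(G,L)$ be a pair, let $C$ be an induced cycle, and let $\psi$ be an
$L$-coloring of $G-C$.  If $L^\psi$ is rotating, then both extensions of $\psi$
carry every valid chain of $\psi$.  Hence every rotor is flexible, and a pair
with a rotor has at most two classes.
\end{lem}
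\begin{proof}
By symmetry, consider the forward extension.  Fix colors $\alpha$ and $\beta$.
Some vertex of $C$ has neither color, so the vertices of $C$ with these colors
induce disjoint paths.  Let $v_1\cdots v_t$ be one of these, listed in the
forward direction; say $v_1$ has color $\alpha$.  For each $i\ge2$ we have
$L^\psi(v_i)=\{\alpha,\beta\}$, so no neighbor of $v_i$ outside $C$ has either
color.  Since $|L^\psi(v_1)|=2$, the neighbors of $v_1$ outside $C$ have
distinct colors, all in $L(v_1)$.  So at most one of them has color $\beta$, and
if one does, then $\beta\in L(v_1)$.  Thus, $v_1\cdots v_t$ is adjacent to at
most one $\alpha,\beta$-chain of $\psi$, and if it is adjacent to one, then all
its lists contain $\alpha$ and $\beta$.  This proves the first statement.  The
rest follows from Lemmas~\ref{flex-lem} and~\ref{cycle-lem}.
\end{proof}

\begin{lem}
\label{theta-lem}
Let $H$ consist of an edge $xy$ and two internally disjoint $x,y$-paths of even
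length, and let $(H,L)$ be split.  Then we can name the paths $Q$ and $R$ so
that, for some 2-set $P$ and some colors $c,d\notin P$ (possibly equal), each
interior vertex of $R$ has list $P$, we have $L(x)=P\cup\{c\}$ and
$L(y)=P\cup\{d\}$, and $Q$ forbids $(c,d)$.  For such $Q$, the cycle $Q+xy$ is a
rotor of $(H,L)$.
\end{lem}
\begin{proof}
By Lemma~\ref{surplus-lem}, no vertex has surplus.  The \emph{type} of a
coloring $\vph$ is $(\vph(x),\vph(y))$.  An element $(a,b)$ of $L(x)\times L(y)$
is \emph{blocked} if it is the type of no coloring.  By
Lemma~\ref{path-lem}(a), this means that $a=b$ or one of the two paths forbids
$(a,b)$.  By Lemma~\ref{path-lem}(b), a path that forbids $(a,b)$ forbids
nothing else, except possibly $(b,a)$.

\setcounter{clm}{0}
\begin{clm}
\label{swap-clm}
Let $p,q\in L(x)\cap L(y)$ be distinct.  If neither path forbids an element of
$\{p,q\}^2$, then some coloring of type $(p,q)$ is equivalent to one of type
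$(q,p)$.
\end{clm}
\begin{clmproof}
Color $x$ with $p$ and $y$ with $q$, and treat each path as follows.  Let $u$
and $u'$ be its first and last interior vertices with list other than $\{p,q\}$;
these exist since it does not forbid $(p,q)$.  Alternate $p$ and $q$ on the
vertices before $u$, and also on those after $u'$.  Choose $a,b\in\{p,q\}$ with
$L(u)\cap\{p,q\}\subseteq\{a\}$ and $L(u')\cap\{p,q\}\subseteq\{b\}$.  The
subpath from the predecessor of $u$ to the successor of $u'$ does not forbid
$(a,b)$.  If it did, then we could extend its labeling, by alternating $p$ and
$q$, to show that the whole path forbids an element of $\{p,q\}^2$.  So we can
color the vertices from $u$ to $u'$ so that $u$ and $u'$ avoid $p$ and $q$.  Now
the $p,q$-chain containing $x$ and $y$ is valid.
\end{clmproof}

Both $H-x$ and $H-y$ are paths.  So, by Lemma~\ref{clique-lem}, colorings that
agree at $x$ or at $y$ are equivalent.  Fix one class, and let $X_1$ and $Y_1$
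be the sets of colors that it uses on $x$ and on $y$.  Let $X_2:=L(x)\setminus
X_1$ and $Y_2:=L(y)\setminus Y_1$.  Each coloring outside this class has type in
$X_2\times Y_2$.  So, for each $i\in\{1,2\}$, some coloring has type in
$X_i\times Y_i$; colorings with different $i$ are inequivalent; and all elements
of $X_1\times Y_2$ and $X_2\times Y_1$ are blocked.  These statements are
symmetric in the two indices, so we assume that $|X_1|=2$ and $X_2=\{c\}$.

\textbf{Case 1: $\bm{|Y_1|=2}$ and $\bm{Y_2=\{d\}}$.}
Since $(c,d)$ is not blocked, $c\ne d$.  So no two of the four blocked elements
of $X_1\times\{d\}$ and $\{c\}\times Y_1$ are reverses of each other, and each
path forbids at most one of them.  Hence two of them are $(d,d)$ and $(c,c)$.
The others are $(a,d)$ and $(c,b)$, with $a,b\notin\{c,d\}$, and each path
forbids one of these.  Thus, neither path forbids an element of $\{c,d\}^2$.
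But $(c,d)\in X_2\times Y_2$ and $(d,c)\in X_1\times Y_1$, which contradicts
Claim~\ref{swap-clm}.

\textbf{Case 2: $\bm{Y_1=\{d\}}$ and $\bm{|Y_2|=2}$.}
If $X_1\ne Y_2$, then at most one element of $X_1\times Y_2$ has equal
coordinates, and each path forbids at most one element of this set.  But all
four are blocked.  So $X_1=Y_2$; call this set $P=\{p,q\}$.  Let $R$ be a path
that forbids $(p,q)$, and let $Q$ be the other path.  If $Q$ forbids $(c,d)$,
then it does not forbid $(q,p)$.  So $R$ does, and by Lemma~\ref{path-lem}(b) we
have the desired lists.  Suppose instead that $Q$ does not forbid $(c,d)$.
Since $(c,d)$ is blocked, $c=d$.  Now $Q$ cannot forbid elements of both
$\{p,c\}^2$ and $\{q,c\}^2$, and $R$ forbids elements of neither.  By symmetry,
Claim~\ref{swap-clm} applies to $p$ and $c$.  But $(p,c)\in X_1\times Y_1$ and
$(c,p)\in X_2\times Y_2$, a contradiction.

For the last statement, note that each coloring of the interior of $R$ uses the
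same color next to $x$ as next to $y$.  Label $xy$ with the other color of $P$.
With the labeling of $Q$, this fits the lists that remain on $Q+xy$.  It uses at
least three labels, since this cycle is odd.
\end{proof}

Following~\cite{CM}, we call an even cycle with at most one chord a \emph{good
cycle}.  Rubin's Block Lemma~\cite{ERT} states that every 2-connected graph that
is not a brick contains an induced good cycle.  In Cases~2 and~3 of the next
proof, the construction of one extension that carries $K$ follows~\cite[Lemma
8]{CM}.

\begin{lem}
\label{exist-lem}
Let $(G,L)$ be split.  Let $H$ be either (a) a block of $G$ that is a brick and
has an edge $vw$ such that $v$ is not a cut-vertex and $L(v)\not\subseteq L(w)$,
or (b) an induced good cycle.  Then $H$ contains a rotor of $(G,L)$.
\end{lem}
\begin{proof}
In each case, we first show that $H$ is flexible.  Lemma~\ref{flex-lem} then
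implies that $(H,L^\psi)$ is split for every $L$-coloring $\psi$ of $G-H$.  To
prove flexibility, fix $\psi$ and a valid $\alpha,\beta$-chain $K$ of $\psi$.
When $(H,L^\psi)$ is not split, we need only one extension that carries $K$.
For each $u\in V(H)$, let $M(u):=L^\psi(u)\setminus\{\alpha,\beta\}$.  If we
extend $\psi$ by using colors from $M$, then $K$ remains a valid chain.

\textbf{Case 1: $\bm{H}$ is as in (a).}
Color $v$ from $L(v)\setminus L(w)$.  Since $v$ has no neighbor outside $H$,
this is proper and $K$ remains a valid chain.  Freezing $v$ creates surplus at
$w$, and $H-v$ is connected.  So Lemma~\ref{carry-lem} gives an extension that
carries $K$.  If $(H,L^\psi)$ is split, then by Lemmas~\ref{clique-lem}
and~\ref{cycle-lem} it is a cycle with rotating lists, so both extensions carry
$K$, by Lemma~\ref{rotor-lem}.  Thus $H$ is flexible.  So $(H,L^\psi)$ is always
split, and $H$ is a rotor.

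\textbf{Case 2: $\bm{H}$ is an even cycle with no chord.}
If some edge $uu'$ of $H$ has $M(u)\not\subseteq M(u')$, then color $u$ from
$M(u)\setminus M(u')$.  If some color lies in every $M(u)$, then use it on
alternate vertices of $H$.  Either way, freezing creates surplus in each
uncolored component, so Lemma~\ref{carry-lem} gives an extension that carries
$K$.  Otherwise, every $M(u)$ is empty.  Now, after we freeze $G-H-K$, each
vertex of $H$ has list $\{\alpha,\beta\}$, and so has no neighbor in $K$.  Thus
each 2-coloring of $H$ carries $K$.  As in Case~1, we conclude that $H$ is
flexible and is a rotor.

\textbf{Case 3: $\bm{H}$ is an even cycle with a chord $\bm{xy}$.}
If the two $x,y$-paths on the cycle have odd length, then $H$ contains an
induced even cycle, and we use Case~2.  So assume that $H$ is as in
Lemma~\ref{theta-lem}.  Since $d_H(x)=3$, there exists $\gamma\in M(x)$.  Let
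$u$ and $u'$ be the neighbors of $x$ in $H-y$.  If $\gamma\in M(u)\cap M(u')$,
then use $\gamma$ on $u$ and $u'$.  Otherwise, use $\gamma$ on $x$.  Either way,
the uncolored part of $H$ is connected and freezing creates surplus in it.  So
some extension carries $K$, by Lemma~\ref{carry-lem}.

Suppose that $(H,L^\psi)$ is split.  Take $Q$ and $R$ from
Lemma~\ref{theta-lem}, and let $C:=Q+xy$.  In $G-C$, the interior of $R$ has a
vertex with surplus.  So Lemma~\ref{carry-lem} extends $\psi$ to a coloring
$\psi^+$ of $G-C$ that carries $K$.  Since $C$ is a rotor of $(H,L^\psi)$,
Lemmas~\ref{rotor-lem} and~\ref{flex-lem} show that each class of $(H,L^\psi)$
contains a coloring that agrees with $\psi^+$ on the interior of $R$.  By
Lemma~\ref{rotor-lem}, applied to $\psi^+$, this coloring carries $K$.  Thus $H$
is flexible.

So Lemma~\ref{theta-lem} applies to $(H,L^\psi)$ for every $\psi$.  It suffices
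to show that the same path can serve as $Q$ for every $\psi$, since then $Q+xy$
is a rotor of $(G,L)$.  Suppose not.  All $L$-colorings of $G-H$ are equivalent,
by Lemma~\ref{surplus-lem}.  So there exist $\psi$ and $\psi'$ that differ by a
single swap, say on colors $\alpha$ and $\beta$, and for which the roles of the
paths are reversed.  Name $Q$, $R$, $P$, $c$ as they are for $\psi$, and let
$P'$ be the common list of the interior of $Q$ under $\psi'$.  Under $\psi$,
each color lies in an even number of the lists on $V(Q)$.  Under $\psi'$, each
color of $P'$ lies in all of these lists, and $|V(Q)|$ is odd.  Each color other
than $\alpha$ and $\beta$ lies in the same lists under $\psi$ as under $\psi'$.
So $P'=\{\alpha,\beta\}$, and by symmetry $P=\{\alpha,\beta\}$.  But $c\notin
P$, and under $\psi$ the color $c$ lies in the list of the neighbor of $x$ on
$Q$.  So $c\in P'$, a contradiction.
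\end{proof}

By Rubin's Block Lemma and Lemma~\ref{exist-lem}, in a split pair each connected
induced subgraph that is not a Gallai tree contains a rotor.  So the Key Lemma
is a special case of part (a) below.

\begin{lem}
\label{key-lem}
Let $(G,L)$ be split, and let $C$ be a rotor.
\begin{enumerate}
\item[(a)] If $G'$ is a connected induced subgraph containing $C$, and $\chi$ is
an $L$-coloring of $G-G'$, then $(G',L^\chi)$ is split, has $C$ as a rotor, and
has no vertex with surplus.
\item[(b)] If $v\notin V(C)$ and $G-v$ is connected, then $L(v)\subseteq L(w)$
for all $w\in N(v)$.
\item[(c)] If $u,u'\notin V(C)$ are non-adjacent and have a common neighbor, and
$L(u)\cap L(u')\ne\emptyset$, then $G-\{u,u'\}$ is disconnected.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from Lemmas~\ref{rotor-lem}, \ref{flex-lem},
and~\ref{surplus-lem}.  If (b) fails, then color $v$ from $L(v)\setminus L(w)$.
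If (c) fails, then color $u$ and $u'$ alike.  Either way, freezing creates
surplus, contrary to (a).
\end{proof}

\section{Proof of Main Theorem}
\label{main-sec}

In this section we prove the Main Theorem.  Lemma~\ref{except-lem} shows that
the exceptional pairs are split.  For the converse, Theorem~\ref{cut-thm}
reduces to the case that $G$ is 2-connected and has a rotor $C$.
Lemma~\ref{feet-lem} then describes the components of $G-C$, and this is where
the prism arises.  Theorem~\ref{2conn-thm} describes how these components are
arranged around $C$, and this yields the other three families.

\begin{lem}
\label{except-lem}
Every exceptional pair is split.
\end{lem}
\begin{proof}
(E1) In each $L$-coloring $\vph$, each brick $B_i$ has a junction whose color is
outside $P_i$.  So $\vph(x_i)\in P_i$ implies $\vph(x_{i+1})\in P_{i+1}$.  Thus,
either $\vph(x_i)\in P_i$ for all $i$, or $\vph(x_i)\in P_{i-1}$ for all $i$.
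Both kinds of coloring exist: color each $B_i-x_{i+1}$ from $P_i$, or color each
$B_i-x_i$ from $P_i$.  Suppose that swapping a valid $\alpha,\beta$-chain takes
a coloring $\vph$ of the first kind to one of the second.  This chain contains
every junction.  Since $P_i\cap P_{i+1}=\emptyset$, the colors $\vph(x_i)$
alternate between $\alpha$ and $\beta$.  So $m$ is even, one of these colors
lies in each $P_i$ with $i$ odd, and the other lies in each $P_i$ with $i$ even.
Since the pair is not alternating, $x_ix_{i+1}\notin E(B_i)$ for some $i$.  So
$B_i$ is an odd cycle.  Say that $\vph(x_i)=\alpha$, so
$\vph(x_{i+1})=\beta\notin P_i$.  The path $B_i-x_{i+1}$ has even order and is
colored from $P_i$, so one of its ends has color $\alpha$.  This end lies in the
chain.  But it is not a junction, so its list omits $\beta$, a contradiction.

(E2) By symmetry, assume that the paths with lists $\{1,3\}$ and $\{2,3\}$ have
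lengths of the same parity.  If these are even, then by Lemma~\ref{path-lem} the
possible values of $(\vph(x),\vph(y))$ are exactly $(3,3)$, $(1,2)$, and
$(2,1)$.  No swap takes the first value to either of the others.  If these
lengths are odd, then the possible values are exactly $(3,1)$, $(3,2)$, $(1,3)$,
and $(2,3)$.  By symmetry, a swap that moves color 3 from $x$ to $y$ takes
$(3,1)$ to $(1,3)$.  But when $x$ has color 3, so does the neighbor of $y$ on
the path with list $\{2,3\}$.  Thus, the $1,3$-chain containing $y$ is not
valid.

(E3) The 3-vertices induce a 4-cycle, and in each coloring some two opposite
vertices of this cycle have the same color.  By Lemma~\ref{path-lem}, this color
is 3, and the other two vertices have colors 1 and 2.  Color 3 can be used on
either two opposite vertices.  No swap takes the colors $(3,3)$ to $(1,2)$ or
$(2,1)$.

(E4) In each 3-coloring of the prism, every two color classes induce a connected
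subgraph.  So swaps preserve the partition into color classes, and there are two
such partitions.
\end{proof}

The proof of the next lemma is modeled on Lov\'{a}sz's proof of Brooks'
Theorem~\cite{Lovasz}.  We write $K_{k+1}^-$ for $K_{k+1}$ minus an edge.

\begin{lem}
\label{shape-lem}
Let $(G,L)$ be split, and let $W$ be a connected induced subgraph that contains
a rotor.  Let $D$ be a component of $G-W$ that contains no cut-vertex of $G$.
Then all vertices of $D$ have the same list $P$, and $P\subseteq L(w)$ for each
$w$ with a neighbor in $D$.  If $k:=|P|\ge3$, then $D$ is complete or
$D=K_{k+1}^-$.
\end{lem}
\begin{proof}
The first statement follows from Lemma~\ref{key-lem}(b).  Since no vertex has
surplus, each vertex of $D$ has degree $k$ in $G$.  Assume that $k\ge3$ and $D$
is not complete.  So some non-adjacent $u,u'\in V(D)$ have a common neighbor.
By Lemma~\ref{key-lem}(c), $G-\{u,u'\}$ has a component $A$ that does not
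contain $W$, and clearly $A\subseteq D$.  Choose $u$, $u'$, and $A$ to minimize
$|V(A)|$.  Neither $u$ nor $u'$ is a cut-vertex, so each has a neighbor in each
component of $G-\{u,u'\}$.

Fix $a\in V(A)$.  Suppose that $a$ has non-adjacent neighbors $z$ and $z'$ with
$\{z,z'\}\ne\{u,u'\}$.  Both lie in $V(A)\cup\{u,u'\}$, and at least one lies in
$A$.  So $G-\{z,z'\}$ contains $u$ or $u'$, and hence all its vertices outside
$A$ lie in one component.  But $G-\{z,z'\}$ is disconnected, by
Lemma~\ref{key-lem}(c), which contradicts our choice of $A$.

Thus, every two neighbors of $a$ are adjacent, except possibly $u$ and $u'$.  If
$N[a]$ were a clique, then it would be a component of $G$.  So $N[a]$ induces
$K_{k+1}^-$, with $uu'$ as its missing edge, and $V(A)=N[a]\setminus\{u,u'\}$.
Now $u$ has a unique neighbor $t$ outside $A$.  Suppose that $t\in V(D)$.  The
graph $G-t$ is connected.  Since $k\ge3$, some other vertex of $A$ has the same
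closed neighborhood as $a$, so $G-\{t,a\}$ is also connected.  This contradicts
Lemma~\ref{key-lem}(c).  So $t\notin V(D)$.  The same holds for $u'$, and
therefore $D=K_{k+1}^-$.
\end{proof}

A pair is \Emph{reduced} if it cannot be formed from a smaller pair by attaching
a brick.

\begin{thm}
\label{cut-thm}
If $(G,L)$ is split and reduced, then $G$ is 2-connected and has a rotor.
\end{thm}
\begin{proof}
Suppose that $G$ has a cut-vertex.  Let $B$ be any endblock, with cut-vertex
$x$.  Since $(G,L)$ is reduced and no vertex has surplus, either $B$ is not a
brick or some edge $vw$ of $B$ has $v\ne x$ and $L(v)\not\subseteq L(w)$.  So,
by Rubin's Block Lemma and Lemma~\ref{exist-lem}, each endblock contains a
rotor.

Since $G$ has an endblock besides $B$, Lemma~\ref{shape-lem} applies with
$D:=B-x$ and $W:=G-D$.  So $B$ has no edge $vw$ as above, and hence $B$ is not a
brick.  In particular, $k\ge2$.  If $k=2$, then $B$ is an even cycle.  If
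$k\ge3$ and $D$ is complete, then all vertices of $D$ are adjacent to $x$, since
they have equal degrees, and $B$ is a brick.  So if $k\ge3$, then $D=K_{k+1}^-$,
and $x$ is adjacent to both ends of the missing edge.  In each case, some
$L$-coloring of $D$ gives the same color to two neighbors of $x$.  This
contradicts Lemma~\ref{key-lem}(a).

So $G$ has no cut-vertex, and it has at least three vertices by
Lemma~\ref{clique-lem}.  If $G$ is a brick, then $G$ itself is a rotor, by
Lemmas~\ref{clique-lem} and~\ref{cycle-lem}.  Otherwise, $G$ contains an induced
good cycle, and Lemma~\ref{exist-lem} applies.
\end{proof}

Until the end of Theorem~\ref{2conn-thm}, we let $(G,L)$ be split, let $G$ be
2-connected, and let $C$ be a rotor.  Let $D$ be a component of $G-C$.  A
\Emph{foot} of $D$ is a vertex of $C$ with a neighbor in $D$.  Since $G$ is
2-connected, $D$ has at least two feet.  By Lemma~\ref{shape-lem}, the vertices
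of $D$ have a common list $P_D$\aside{$P_D$}, which is contained in the list of
each foot.  Also $|P_D|\ge2$.  We note the following.
\begin{equation}
\label{disjoint}
\text{If distinct components $D$ and $D'$ share a foot, then }
P_D\cap P_{D'}=\emptyset.
\end{equation}
Otherwise, by permuting colors on $D$ and on $D'$, we could color $G-C$ so that
two neighbors of this foot get the same color, contrary to
Lemma~\ref{key-lem}(a).

\begin{lem}
\label{feet-lem}
Either $(G,L)$ is the pair \textup{(E4)}, or each component $D$ of $G-C$ has
exactly two feet and satisfies one of the following.
\begin{enumerate}
\item[(a)] $|P_D|=2$, and $D$ is the interior of a path that joins its feet.
\item[(b)] $|P_D|\ge3$, and $D$ is a clique of order $|P_D|-1$ whose vertices
are all adjacent to both feet.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $D$, and let $P:=P_D$ and $k:=|P|$.  If $k=2$, then each vertex of $D$ has
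degree 2 in $G$, so (a) holds.  Assume that $k\ge3$.  Let $G':=G[V(C)\cup
V(D)]$, and note that $G'$ is 2-connected, since $G$ is.  Color the other
components of $G-C$, freeze them, and call the resulting lists $L'$.  By
Lemma~\ref{key-lem}(a), the pair $(G',L')$ is split and has $C$ as a rotor.  For
$h\in V(C)$, let $q(h)$ be the number of neighbors of $h$ in $D$; so
$|L'(h)|=q(h)+2$.  For each foot $h$, Lemma~\ref{key-lem}(b) gives $P\subseteq
L'(h)$, so $q(h)\ge k-2$.  Call $h$ \emph{low} if $q(h)=k-2$; in this case
$L'(h)=P$.

Suppose that $D$ is a clique of order at most $k-2$.  Then its order is $k-2$,
and it has exactly three feet, each low and each adjacent to all of $D$.  Fix
$\alpha\in P$, and color $D$ in two ways, once using $\alpha$ and once not.  The
numbers of lists on $C$ that retain $\alpha$ differ by 3, which
contradicts~\eqref{parity}.  So, by Lemma~\ref{shape-lem}, $D$ is $K_{k-1}$,
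$K_k$, or $K_{k+1}^-$.  The number $s$ of edges from $D$ to $C$ is,
respectively, $2k-2$, $k$, or $2$.  If no foot is low, then $s\ge2(k-1)$.  So
$D=K_{k-1}$, it has exactly two feet, and (b) holds.  Thus, we assume that some
foot is low.

\setcounter{clm}{0}
\begin{clm}
\label{low-clm}
Both neighbors on $C$ of a low foot $h$ are feet of $D$.
\end{clm}
\begin{clmproof}
We first show that $G'-h$ is not a Gallai tree.  This is clear if $D=K_{k+1}^-$,
so let $D$ be $K_{k-1}$ or $K_k$.  In both cases, at least two vertices of $D$
have neighbors on the path $C-h$.  So each edge from $D$ to $C-h$ lies on a
cycle of $G'-h$ with an edge of $D$.  Hence one block of $G'-h$ contains all
edges of $G'-h$ that meet $D$.  In this block, some vertex of $D$ has degree
$k-1$ and some has degree $k$, so the block is not a brick.

Thus, $G'-h$ contains a rotor of $(G',L')$.  By Lemma~\ref{key-lem}(b), applied
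to this rotor, each neighbor $w$ of $h$ on $C$ has $|L'(w)|\ge k\ge3$.  So
$q(w)\ge1$.
\end{clmproof}

Suppose that some vertex of $C$ is not a low foot.  Take a maximal path of low
feet on $C$, and let $w$ and $w'$ be the vertices just before and just after it.
By Claim~\ref{low-clm}, these are feet, and $q(w),q(w')\ge k-1$.  So $L'(w)$ has
a color outside $P$.  No coloring of $D$ removes this color, so
by~\eqref{parity} some neighbor of $w$ on $C$ is not a low foot.  Hence $w\ne
w'$.  But now $s>2k-2$, a contradiction.

So every vertex of $C$ is a low foot, and $(k-2)|V(C)|=s$.  This leaves three
possibilities.  First, $k=4$ and both $C$ and $D$ are triangles.  Now the color
of $P$ that is unused on $D$ remains in three lists, contrary to~\eqref{parity}.
Second, $k=3$ and both $C$ and $D$ are triangles.  Now $G'$ is the prism.
Third, $k=3$, $C$ is a 4-cycle, and $D$ is an edge $uv$.  The color used on $v$
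remains exactly in the lists of the two neighbors of $u$ on $C$.
By~\eqref{parity} these are adjacent, so again $G'$ is the prism.  In the last
two cases, every list of $L'$ is $P$.

It remains to show that here $G=G'$.  Suppose that $h$ is a foot of another
component $D'$.  In each outcome above, applied to $D'$, the foot $h$ has fewer
than $|P_{D'}|$ neighbors in $D'$.  So, by~\eqref{disjoint}, some color of
$P_{D'}$ remains in $L'(h)$, and this color is not in $P$.  This is a
contradiction.
\end{proof}

\begin{thm}
\label{2conn-thm}
If $(G,L)$ is split, $G$ is 2-connected, and $C$ is a rotor, then $(G,L)$ is
exceptional.
\end{thm}
\begin{proof}
We assume that each component $D$ of $G-C$ satisfies (a) or (b) in
Lemma~\ref{feet-lem}.  Call its feet $x_D$ and $y_D$, and call the two
$x_D,y_D$-paths on $C$ its \emph{arcs}.  A \Emph{state} is an $L$-coloring
$\psi$ of $G-C$.  The \emph{lists} of a state are the lists $L^\psi$ on $C$, and
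its \emph{labels} are those of the unique labeling that fits them.  Each foot of
$D$ has $|P_D|-1$ neighbors in $D$.  So, by~\eqref{disjoint}, in each state its
list contains exactly one color of $P_D$.

An $\alpha,\beta$-\Emph{switch} at $D$ is the following change of state.  If
$P_D=\{\alpha,\beta\}$, then we exchange $\alpha$ and $\beta$ on $D$.  If
$|P_D|\ge3$, then one of $\alpha,\beta\in P_D$ must be unused on $D$, and we
give it to the vertex of $D$ that has the other.  Each switch is a swap on a
valid chain in $G-C$.  It exchanges $\alpha$ and $\beta$ in the lists of $x_D$
and $y_D$, and it changes no other list.  Every two states are joined by a
sequence of switches, since each clique in (b) has a spare color.  Switches at
distinct components commute.  So, starting from any state, two such switches
generate a \Emph{square} of four states, whose four \emph{sides} are switches.

\setcounter{clm}{0}
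\begin{clm}
\label{switch-clm}
Each $\alpha,\beta$-switch at $D$ is of one of the following two kinds.
\begin{itemize}
\item \emph{Local:} One arc of $D$ is labeled alternately with $\alpha$ and
$\beta$.  The switch exchanges the labels on this arc, and changes no other
label.
\item \emph{Global:} The switch changes every label, and $x_D$ and $y_D$ are
non-adjacent.  Some color $\gamma\notin P_D$ lies in every list, both before and
after the switch.  The interior vertices of one arc have list
$\{\alpha,\gamma\}$, and those of the other have list $\{\beta,\gamma\}$.
\end{itemize}
If $|P_D|\ge3$, then each switch at $D$ is local, and its arc is the single edge
$x_Dy_D$.
\end{clm}
\begin{clmproof}
At each vertex of $C$ other than $x_D$ and $y_D$, the two labels are either kept
or exchanged.  So each arc either keeps all its labels, or has only two labels
and exchanges them.  (An arc that is a single edge simply changes its label or
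keeps it.)  Say that the list of $x_D$ changes from $\{\alpha,\gamma\}$ to
$\{\beta,\gamma\}$; so $\gamma\notin P_D$.  Let $A$ be the arc whose label at
$x_D$ is $\alpha$ before the switch, and let $A'$ be the other arc.  The labels
on $A$ must change.  If those on $A'$ do not, then the first label of $A$
becomes $\beta$, and the switch is local.

Otherwise, the first label of $A$ changes from $\alpha$ to $\gamma$, and that of
$A'$ changes from $\gamma$ to $\beta$.  So $A$ uses only $\alpha$ and $\gamma$,
and $A'$ uses only $\beta$ and $\gamma$.  If either arc were a single edge, then
one of the two states would have only two labels.  So the feet are non-adjacent.
The list of $y_D$ contains only one of $\alpha$ and $\beta$, so it contains
$\gamma$.  Thus, the switch is global.

Now let $\delta\in P_D\setminus\{\alpha,\beta\}$.  Since $\alpha$ is unused on
$D$, we can also perform the $\alpha,\delta$-switch, which has the same $A$,
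$A'$, and $\gamma$.  If the $\alpha,\beta$-switch is global, then the interior
lists of $A$ prevent the $\alpha,\delta$-switch from being local, and those of
$A'$ prevent it from being global.  So the first switch is local and, by
symmetry, so is the second.  An interior vertex of $A$ would have both
$\{\alpha,\beta\}$ and $\{\alpha,\delta\}$ as its list, so $A$ is an edge.
\end{clmproof}

\begin{clm}
\label{square-clm}
Each square has an even number of global sides.
\end{clm}
\begin{clmproof}
By Lemma~\ref{flex-lem}, every class contains an extension of every state.
Since $(G,L)$ is split, the forward and backward extensions of a state are
inequivalent.  By Lemma~\ref{rotor-lem}, an $\alpha,\beta$-switch takes each
extension of the old state to an equivalent extension of the new state, and it
recolors only vertices colored $\alpha$ or $\beta$.  Some vertex of $C$ has a
color $\gamma\notin\{\alpha,\beta\}$, and it keeps this color.  If the switch is
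local, then the label $\gamma$ stays on the same edge at this vertex.  If it is
global, then this label moves to the other edge.  So a local switch preserves
the direction (forward or backward) of an extension, and a global switch
reverses it.  Going once around the square must restore the direction.
\end{clmproof}

\textbf{Case 1: Some switch is global.}
Let $\sigma$ be a global switch at $D$, performed in a state $\psi$.  By
Claim~\ref{switch-clm}, we can write $P_D=\{\alpha,\beta\}$.  Let $\gamma$ be as
in that claim.  The edges labeled $\gamma$ form a perfect matching of $C$, and
$\sigma$ replaces it with the complementary matching.  So the two arcs of $D$
have lengths of the same parity.  If these are odd, then the two feet have the
same list, so the ends of $D$ have the same color, and the $x_D,y_D$-path
through $D$ has even length.  If they are even, then the feet have different
lists, and the path through $D$ has odd length.  Thus, if $D$ is the only
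component of $G-C$, then $(G,L)$ is as in (E2).

Now let $D'$ be any other component, and let $\sigma'$ be a switch at $D'$.
Consider the square that $\sigma$ and $\sigma'$ generate from $\psi$.  We show
that $\gamma$ lies in every list in all four states.  Since $\sigma$ does not
affect which lists contain $\gamma$, it suffices to check this in one of the two
states in which $\sigma'$ has been performed.  By Claim~\ref{square-clm}, the
square has a second global side; let $\gamma'$ be the color common to all its
lists.  If this is a $\sigma'$-side, then it starts in a state whose lists have
only $\gamma$ in common, so $\gamma'=\gamma$.  If it is the other $\sigma$-side,
then $\gamma'\notin\{\alpha,\beta\}$.  A vertex of $C$ that is not a foot of
$D'$ has its list inside $\{\alpha,\beta,\gamma\}$ in all four states, so again
$\gamma'=\gamma$.

So, in each of the four states, the edges labeled $\gamma$ form a perfect
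matching, and $\gamma$ is not one of the colors exchanged by $\sigma$ or by
$\sigma'$.  Hence the arc of a local side must be a single edge.  Thus, both
$\sigma$-sides are global.  Suppose that some $\sigma'$-side is local.  Then the
feet of $D'$ are adjacent, so both $\sigma'$-sides are local, with arc
$x_{D'}y_{D'}$.  But this edge is labeled $\gamma$ either before or after
$\sigma$, a contradiction.  So all four sides are global, which implies that
$P_{D'}=\{\alpha,\beta\}$.

By~\eqref{disjoint}, the feet of $D'$ are interior vertices of the arcs of $D$.
Both before and after $\sigma'$, one of these arcs has all interior lists
$\{\alpha,\gamma\}$ and the other has all interior lists $\{\beta,\gamma\}$.
Since $\sigma'$ changes one of these lists, it changes all of them.  But it
changes only two lists.  So $C$ is the 4-cycle $x_Dx_{D'}y_Dy_{D'}$.  A third
component would likewise have list $\{\alpha,\beta\}$ and the same feet as $D'$,
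contrary to~\eqref{disjoint}.  Finally, all arcs have length 2, so the paths
through $D$ and $D'$ have odd length.  Thus, $(G,L)$ is as in (E3).

\textbf{Case 2: Every switch is local.}
We first show that all switches at $D$, in all states, have the same arc, which
we call $R_D$\aside{$R_D$}.  By Claim~\ref{switch-clm}, we assume that
$P_D=\{\alpha,\beta\}$.  The switch $\sigma$ at $D$ has the same arc as its
reverse.  So if the statement fails, then there is a square, generated by
$\sigma$ and a switch $\sigma'$ at another component, whose two $\sigma$-sides
have different arcs.  Now each edge of $C$ is relabeled by exactly one
$\sigma$-side.  Its label is restored after we go around the square, so it is
also relabeled by some $\sigma'$-side.  Hence the two $\sigma'$-sides also have
different arcs, and each edge is relabeled by exactly one of them.  So each edge
changes its label exactly twice, and one of these changes exchanges $\alpha$ and
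$\beta$.  Thus, all labels lie in $\{\alpha,\beta\}$, a contradiction.

The label of an edge of $R_D$ always lies in $P_D$, and it takes every value in
$P_D$ as we switch at $D$.  Further, $R_D$ is a maximal path on $C$ with all
labels in $P_D$, since the list of each foot has only one color of $P_D$.  So if
$R_D$ and $R_{D'}$ share an edge, then $P_D=P_{D'}$ and $R_D=R_{D'}$.
By~\eqref{disjoint}, this implies that $D=D'$.  Thus, the arcs $R_D$ are
edge-disjoint.

Let $B_D$ consist of $D$, the edges from $D$ to its feet, and $R_D$.  If
$|P_D|\ge3$, then $B_D$ is a clique of order $|P_D|+1$.  If $|P_D|=2$, then
$B_D$ is a cycle.  In this case $R_D$ has odd length exactly when its first and
last labels agree.  This happens exactly when the ends of $D$ have the same
color, that is, when the path through $D$ has even length.  So the cycle is odd.
Thus, each $B_D$ is a brick with palette $P_D$.  Each edge of $C$ that lies in
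no $R_D$ has the same label in all states; we view it as a brick whose palette
is this label.  These bricks form a necklace, whose junctions are the vertices
of $C$ that are interior to no $R_D$.

For each $v\in V(C)$, the set $L(v)$ consists of the two labels at $v$ and the
colors on the neighbors of $v$ outside $C$, and all of these are distinct.  An
interior vertex of $R_D$ is a foot of no component, since the arcs are
edge-disjoint, so it has $L(v)=P_D$.  For a junction $v$, the set $L(v)$ is the
disjoint union of the palettes of its two bricks.  Finally, suppose that the
pair is alternating.  Then each $R_D$ is a single edge, and by switching we can
give these edges arbitrary labels from their palettes.  So some state has only
two labels, a contradiction.  Thus, $(G,L)$ is as in (E1).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $(G,L)$ be split.  It is formed from a reduced pair by attaching bricks, and
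by Lemma~\ref{attach-lem} the two pairs have equally many classes.  By
Theorem~\ref{cut-thm}, the reduced pair is 2-connected and has a rotor.  So it
has exactly two classes, by Lemma~\ref{rotor-lem}, and it is exceptional, by
Theorem~\ref{2conn-thm}.  Conversely, each pair formed from an exceptional pair
by attaching bricks is split, by Lemmas~\ref{except-lem} and~\ref{attach-lem}.
\end{proof}

Since there are only two classes, the invariants in the proof of
Lemma~\ref{except-lem} also decide whether two given colorings are equivalent.
We finish by recovering the earlier results.  With Lemma~\ref{surplus-lem}, the
regular case below gives the main theorem of~\cite{CM}, and hence those
of~\cite{BBFJ,FJP}.  The 3-connected case gives those of~\cite{CFM,Wang}.

\begin{cor}
Let $(G,L)$ be a pair in which $G$ is 3-connected, or is regular of degree at
least 3.  Then $\kappa(G,L)=1$, unless all lists are identical and $G$ is
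complete or is the prism.
\end{cor}
\begin{proof}
Assume that $\kappa(G,L)\ne1$.  Attaching a brick to a graph other than $K_1$
yields a graph that has a cut-vertex and is not regular.  So, by Theorem~A and
the Main Theorem, either $G$ is a brick with identical lists or $(G,L)$ is
exceptional.  Since $G$ has minimum degree at least 3, we need only exclude a
necklace in which some brick $B_i$ has a non-junction $v$.  Here $d(v)<d(x_i)$,
so $G$ is not regular.  If some vertex lies outside $B_i$, then
$\{x_i,x_{i+1}\}$ separates it from $v$.  Otherwise, $G$ is an odd cycle with a
chord.  Either way, $G$ is not 3-connected.
\end{proof}

\end{document}
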